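\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[initials]{amsrefs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}

\title{$L^p$-nondegeneracy of Radon-like operators via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gressman showed that, in a model family of averages over $n$-dimensional submanifolds of $\R^{2n}$, almost every diagonal perturbation of any operator satisfies the optimal $L^p \rightarrow L^q$ estimates up to the endpoint, although nonvanishing rotational curvature is rare. We give a shorter proof. A linear change of variables and one application of H\"older's inequality produce the strong-type estimates directly, with an explicit constant.
\end{abstract}

\section{Main Results}

This note gives a short proof of a theorem of Gressman \cite{gressman2015}, which shows that a Radon-like operator can be as $L^p$-improving as its dimensions allow, up to an endpoint, while its Phong-Stein rotational curvature \cite{ps1986} vanishes everywhere.

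Let $B := [-1,1]^n$. A bilinear map $Q : \R^n \times \R^n \rightarrow \R^n$ determines an operator on functions of $(x,x') \in \R^n \times \R^n$ and a homogeneous polynomial:
\[ T_Q f(x,x') := \int_B f(x+t, x'+Q(x,t)) \, dt, \qquad P_Q(t) := \det Q(\cdot,t). \]
Here $Q(\cdot,t)$ is the matrix of $x \mapsto Q(x,t)$. For $u \in \R^n$, we perturb $Q$ by adding $u_j x_j t_j$ to its $j$-th coordinate for each $j$. The resulting bilinear map $Q_u$ satisfies
\begin{equation} Q_u(\cdot,t) = Q(\cdot,t) + \operatorname{diag}(u_1 t_1, \ldots, u_n t_n). \label{perturb} \end{equation}
The result to be proved is the main theorem of \cite{gressman2015}:

\begin{theorem}[Gressman] \label{mainthm}
Let $Q$ be any bilinear map as above.
\begin{enumerate}
\item[(a)] For almost every $u \in \R^n$, the operator $T_{Q_u}$ is bounded from $L^p(\R^{2n})$ to $L^q(\R^{2n})$ at every point $(\frac1p,\frac1q) \neq (\frac23,\frac13)$ of the closed triangle with vertices $(0,0)$, $(1,1)$, and $(\frac23,\frac13)$.
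\item[(b)] Let $U$ be the set of $u \in \R^n$ for which $T_{Q_u}$ has nonvanishing rotational curvature. Then $U$ is open, $U$ is not dense if $n \geq 2$, and $U$ is empty if $n \notin \{1,2,4,8\}$.
\end{enumerate}
\end{theorem}

Part (a) will be deduced from the following bound for an individual operator, whose proof is where the main simplification lies.

\begin{theorem} \label{criterion}
Let $\theta > 0$ and $p := 1 + \frac{1}{2\theta}$. If
\begin{equation} K := \int_{[-2,2]^n} |P_Q(t)|^{-\theta} \, dt < \infty, \label{kdef} \end{equation}
then $\| T_Q f \|_{2p} \leq K^{\frac{1}{2\theta+1}} \|f\|_p$ for all $f \in L^p(\R^{2n})$.
\end{theorem}

Theorem \ref{criterion} and part (a) are proved in the next section. The original proof follows Christ's method of inflation \cite{christ1998}. It expands $(T_Q \chi_F)^3$, orders the three integration variables by the sizes of their pairwise Jacobians, and uses a sublevel set estimate to eliminate one of them. A nonlinear change of variables in $\R^{4n}$, with a multiplicity count, then gives a restricted estimate, which has to be upgraded to a strong one. The sublevel set estimate comes in turn from a rearrangement lemma, an auxiliary superposition of negative powers, and Tchebyshev's inequality. Here we work with two points and a general function $f$. The ordering, the multiplicity count, the restricted estimates, and the sublevel sets all disappear, and \eqref{kdef} is checked without rearrangement or an auxiliary function. What we keep from \cite{gressman2015} is the Jacobian $P_Q$ and the idea of averaging over $u$ one coordinate at a time.

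Later papers of Gressman reach the endpoint, which is not part of theorem \ref{mainthm} and which we do not treat. In \cite{nonconcentration}, restricted estimates for these operators are related to the $\mathrm{SL}(n,\R)$-orbit of $P_Q$ through a theory of nonconcentration inequalities. In \cites{curvature,forms}, the algebraic Radon-like transforms satisfying the best possible local estimate are characterized, using the testing criterion of \cite{testing} and, in the second paper, geometric invariant theory. These results are stronger, but their proofs are much longer than the original one.

Part (b) is independent of the estimates, so we settle it now. It uses the following theorem of Bott and Milnor \cite{bm1958} and Kervaire \cite{kervaire1958}: \emph{if a bilinear map $\R^n \times \R^n \rightarrow \R^n$ is nonzero on every pair of nonzero vectors, then $n \in \{1,2,4,8\}$.} This route is pointed out in \cite{gressman2015} as an alternative to the more general topological result quoted there from \cite{frs1984}. Such an input is unavoidable: by \eqref{nozero} below, the last assertion of (b), taken over all $Q$, is equivalent to this classical theorem.

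\begin{proof}[Proof of theorem \ref{mainthm}(b)]
The incidence relation of $T_Q$ between $X = (x,x')$ and $Y = (y,y')$ is defined by $\Psi := x' - y' + Q(x,y-x) = 0$. By definition, the rotational curvature is nonvanishing when the matrix
\[ \begin{pmatrix} \partial_X \partial_Y (\lambda \cdot \Psi) & (\partial_X \Psi)^{T} \\ \partial_Y \Psi & 0 \end{pmatrix}
= \begin{pmatrix} M_\lambda & 0 & * \\ 0 & 0 & I \\ * & -I & 0 \end{pmatrix} \]
is invertible for all $\lambda \in \R^n \setminus \{0\}$. Here $M_\lambda$ is the matrix of the bilinear form $\lambda \cdot Q$. The determinant is $\pm \det M_\lambda$, which vanishes exactly when $\lambda$ is orthogonal to the range of $Q(\cdot,t)$ for some $t \neq 0$. Applying this to $Q_u$, we find that
\begin{equation} u \in U \quad \Longleftrightarrow \quad P_{Q_u}(t) \neq 0 \ \text{ for all } t \neq 0. \label{nozero} \end{equation}
By homogeneity it is enough to test $t$ on the unit sphere, which is compact, so $U$ is open. If $u \in U$, then $Q_u(x,t) \neq 0$ for all nonzero $x$ and $t$, so $n \in \{1,2,4,8\}$.

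Finally, let $n \geq 2$ and $t^{\pm} := (\pm 1, 1, \ldots, 1)$. For $u = (s,\ldots,s)$, \eqref{perturb} gives $P_{Q_u}(t^\pm) = \pm s^n + O(s^{n-1})$ as $s \rightarrow \infty$. The open set of $u$ with $P_{Q_u}(t^-) < 0 < P_{Q_u}(t^+)$ is therefore nonempty. For any such $u$, the polynomial $P_{Q_u}$ has a zero on the segment from $t^-$ to $t^+$. This segment misses the origin, so $u \notin U$. Hence $U$ is not dense.
\end{proof}

\section{Proofs of theorems \ref{mainthm}(a) and \ref{criterion}}

The plan is to compute exactly a two-point integral weighted by the Jacobian, and to bound it from below by a power of the operator. Multilinear changes of variables of this kind go back to work of Drury \cite{drury1984} and Christ \cite{christ1984} on the $k$-plane transform. Lower bounds for Jacobian-weighted integrals by $L^r$ quasinorms with $r<1$ were used by Gressman in \cites{kplane,gressman2013}, where they are derived from estimates for sets. Our observation is that the weight here, $|P_Q(y-z)|$, is a convolution kernel. The lower bound we need is then a case of the reverse Young inequality of Leindler \cite{leindler1972} (see Brascamp and Lieb \cite{bl1976} for the sharp form), and we include its short proof.

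\begin{lemma} \label{holder}
Under the hypotheses of theorem \ref{criterion}, let $E$ be a translate of $B$ and let $g \geq 0$ be bounded and measurable. Then
\[ \left( \int_E g \right)^{2p} \leq K^{\frac{1}{\theta}} \iint_{\R^n \times \R^n} g(y)^p g(z)^p \, |P_Q(y-z)| \, dy \, dz. \]
\end{lemma}

\begin{proof}
Let $m := \int_E g$ and let $A$ be the double integral. Write $G := g(y) g(z)$ and $W := |P_Q(y-z)|$. By \eqref{kdef}, $P_Q$ is not the zero polynomial, so $W > 0$ almost everywhere. Since $p\theta + \frac12 = 1 + \theta$,
\[ G = \left( G^p W \right)^{\frac{\theta}{1+\theta}} \left( G^{1/2} W^{-\theta} \right)^{\frac{1}{1+\theta}} \]
almost everywhere. Integrate over $E \times E$, and apply H\"older's inequality and the bound $G^{1/2} \leq \frac12 (g(y) + g(z))$:
\[ m^{2(1+\theta)} \leq A^\theta \iint_{E \times E} \frac{g(y)+g(z)}{2} \, |P_Q(y-z)|^{-\theta} \, dy \, dz \leq A^\theta K m. \]
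The last step holds because $y - z \in [-2,2]^n$. We may assume $m > 0$. Dividing by $m$ and raising to the power $\frac1\theta$ gives $m^{2p} \leq K^{1/\theta} A$.
\end{proof}

Since the shear $(x,x') \mapsto (x, x' + Q(x,x))$ preserves Lebesgue measure, $T_Q$ has the same $L^p \rightarrow L^q$ norms as
\[ S_Q f(x,x') := T_Q f(x, x' + Q(x,x)) = \int_{x+B} f(y, x' + Q(x,y)) \, dy. \]
We work with $S_Q$ from now on.

\begin{proof}[Proof of theorem \ref{criterion}]
By positivity and monotone convergence, we may assume that $f$ is nonnegative, bounded, and Borel. Lemma \ref{holder}, with $E = x + B$ and $g(y) = f(y,x'+Q(x,y))$, bounds $(S_Q f(x,x'))^{2p}$ by
\[ K^{\frac1\theta} \iint f(y,x'+Q(x,y))^p \, f(z,x'+Q(x,z))^p \, |P_Q(y-z)| \, dy \, dz. \]
Integrate this in $(x,x')$, holding $y$ and $z$ fixed by Tonelli's theorem. The map
\begin{equation} (x,x') \mapsto (y',z') := (x' + Q(x,y), \, x' + Q(x,z)) \label{linear} \end{equation}
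is linear, with determinant
\[ \det \begin{pmatrix} Q(\cdot,y) & I \\ Q(\cdot,z) & I \end{pmatrix} = P_Q(y-z), \]
which is nonzero for almost every $(y,z)$. Consequently
\[ \| S_Q f \|_{2p}^{2p} \leq K^{\frac1\theta} \int_{\R^{4n}} f(y,y')^p f(z,z')^p \, dy' \, dz' \, dy \, dz = K^{\frac1\theta} \|f\|_p^{2p}. \]
Since $2 p \theta = 2\theta + 1$, this is the stated bound.
\end{proof}

It remains to verify \eqref{kdef}. The next lemma is a pared-down form of the averaging argument in \cite{gressman2015}.

\begin{lemma} \label{average}
For any bilinear $Q$ and any $\theta \in (0,1)$, the integral $\int_{[-2,2]^n} |P_{Q_u}|^{-\theta}$ is finite for almost every $u \in \R^n$.
\end{lemma}

\begin{proof}
Fix $R > 0$. For every real $c$, separating $|v+c| \geq 1$ from $|v+c| < 1$ gives
\[ \int_{-R}^R |v+c|^{-\theta} \, dv \leq C := 2R + \frac{2}{1-\theta}. \]
Let $D_k$ be the upper left $k \times k$ minor of the matrix \eqref{perturb}, with $D_0 := 1$. Then $D_k = u_k t_k D_{k-1} + b_k$, where $D_{k-1}$ and $b_k$ depend only on $t$ and $u_1,\ldots,u_{k-1}$. Thus
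\[ \int_{-R}^R |D_k|^{-\theta} \, du_k \leq C \, |t_k D_{k-1}|^{-\theta}, \]
the right side being $+\infty$ when $t_k D_{k-1} = 0$. Since $D_n = P_{Q_u}(t)$, integrating in $u_n, \ldots, u_1$ and then in $t$ gives
\[ \int_{[-2,2]^n} \int_{[-R,R]^n} |P_{Q_u}(t)|^{-\theta} \, du \, dt \leq C^n \int_{[-2,2]^n} |t_1 \cdots t_n|^{-\theta} \, dt < \infty. \]
The lemma follows from Tonelli's theorem on taking $R = 1,2,\ldots$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainthm}(a)]
Let $\widetilde Q(y,x) := -Q(x,y)$. The substitution $y' = x' + Q_u(x,y)$ and the symmetry $B = -B$ show that the adjoint of $S_{Q_u}$ is
\[ S_{Q_u}^* h(y,y') = \int_{y+B} h(x, y' - Q_u(x,y)) \, dx = S_{(\widetilde Q)_{-u}} h(y,y'). \]
Apply lemma \ref{average} to both $Q$ and $\widetilde Q$, for every rational $\theta \in (0,1)$. For $u$ outside a single null set, theorem \ref{criterion} shows that $S_{Q_u}$ and its adjoint map $L^r$ to $L^{2r}$ for every rational $r > \frac32$. Both are also bounded on $L^\infty$. By duality, $S_{Q_u}$ maps $L^p$ to $L^q$ when $(\frac1p,\frac1q)$ is any of the points
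\[ (0,0), \quad \left( \tfrac1r, \tfrac1{2r} \right), \quad \left( 1 - \tfrac1{2r}, 1 - \tfrac1r \right), \quad (1,1). \]
By the Riesz-Thorin theorem, the same holds on their convex hull, which is the part of the closed triangle where $\frac1p - \frac1q \leq \frac1{2r}$. As $r$ decreases to $\frac32$, these sets exhaust the triangle with the vertex $(\frac23,\frac13)$ removed.
\end{proof}

We remark that the same argument recovers the nonlinear criterion in theorem 2 of \cite{gressman2015}. There $Q$ is replaced by a smooth $\Phi(x,t)$ which is linear in $t$, and $x \mapsto \Phi(x,t)$ is at most $N$-to-one on the set where $J(x,t) := |\det \partial_x \Phi(x,t)|$ is nonzero. Use the weight $J(x,y-z)$ in lemma \ref{holder}, with $K := \sup_x \int_{[-2,2]^n} J(x,t)^{-\theta} \, dt$. The analogue of \eqref{linear} has Jacobian $J(x,y-z)$ and is at most $N$-to-one where this is nonzero, so the bound for $\|S_\Phi f\|_{2p}^{2p}$ only acquires a factor of $N$. The sublevel set hypothesis of that theorem, together with the homogeneity of $J$ in $t$, makes $K$ finite for every $\theta \in (0,1)$.

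\end{document}
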